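\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Square-root law for the minimum charge of a microbubble collapsing under ultrasound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A gas bubble of constant charge $Q$, driven by ultrasound above its Blake threshold, is studied in the Keller--Miksis model. Hongray, Ashok and Balakrishnan reported that the least charge needed for the wall to reach a speed $c_1$ grows as $(\omega-\omega_H)^{1/4}$ above a critical driving frequency $\omega_H$. We prove, for large $c_1$ in a weakly compressible liquid, that the exponent is $1/2$. The prefactor, the critical frequency and the threshold curve away from onset are obtained. The curve lies below $Q_*[1-(\omega_H/\omega)^5]^{1/2}$, where $Q_*$ is the charge at which the equilibrium gas pressure vanishes. These results follow from a law for the peak collapse velocity which holds uniformly in the Mach number of the collapse and can be differentiated with respect to charge and frequency. At low frequency the bubble is shown to settle on a period-one orbit. Its maximal velocity then scales as $\omega^{-5/8}$ and its maximal temperature as $\omega^{-1/2}$, in place of the proposed $\omega^{-4/5}$.
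\end{abstract}
\maketitle

\section{Introduction}
A gas bubble in a sound field can grow to many times its resting size and then collapse violently. Ultrasonic cleaning, sonochemistry and sonoluminescence rely on such collapses, while diagnostic ultrasound has to avoid them~\cite{pp,brenner}. Their theory begins with Rayleigh~\cite{rayleigh}. Acoustic radiation is included in the equation of Keller and Miksis~\cite{km}, whose bifurcations were charted by Parlitz et al.~\cite{parlitz}.

Bubbles in water often carry electric charge~\cite{alty}. Hongray, Ashok and Balakrishnan~\cite{hab1,hab2} added the electrostatic pressure to the Keller--Miksis equation and found numerically that charge makes the collapse more violent. In Ref.~\cite{hab2} they asked how much charge is needed for the wall to reach a given speed $c_1$. They found that none is needed below a frequency $\omega_H$, and proposed $Q_{min}\sim(\omega-\omega_H)^{1/4}$ above it, on the basis of a fit and a linearized calculation. They also proposed $T_{max}\sim\omega^{-4/5}$ for the maximal temperature. Lv, Liu and Li~\cite{lv} have since confirmed the enhancement by charge numerically in a more elaborate model. We know of no derivation of the threshold from the nonlinear equation.

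More is known for uncharged bubbles. Approximate formulas for the expansion under slow driving, with a maximal radius proportional to $1/\omega$, are given in Refs.~\cite{lofstedt,hilgenfeldt,louisnard}. Gilmore~\cite{gilmore} integrated the collapse of an empty cavity in a compressible liquid. Tinguely et al.~\cite{tinguely} identified a single parameter governing the energy partition in the collapse of a gas bubble, and Smith and Wang~\cite{smith} analysed its time scales at small Mach number. Stable periodic pulsations have been proved to exist for weak forcing in a thermal model~\cite{lai}. These results do not fix the exponent of $Q_{min}$. For that one needs the derivatives of the peak velocity with respect to charge and frequency, on a strongly forced orbit. In this work we obtain these derivatives and prove that
\[
Q_{min}\propto(\omega-\omega_H)^{1/2}.
\]

In Section II we set up the equation of motion. Section III deals with the Blake threshold and shows that charge increases the energy drawn from the sound field. In Section IV we state the collapse law and deduce the minimum charge and the critical frequency from it. The collapse law is proved in Sections V and VI for the first collapse, and in Section VII for steady oscillations. The temperature is treated in Section VIII. Section IX summarizes the results and their limitations.

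\section{Radial motion of the charged bubble}
The model of Ref.~\cite{hab2}, with polytropic index $5/3$, is
\begin{eqnarray}
&&\Big(1-\frac{\dot R}{c}\Big)R\ddot R+\frac{\dot R^2}{2}\Big(3-\frac{\dot R}{c}\Big)\nonumber\\
&&\quad=\frac1\rho\Big(1+\frac{\dot R}{c}+\frac Rc\frac{d}{dt}\Big)
\Big[p_g\frac{R_0^5}{R^5}+\frac{Q^2}{8\pi\epsilon R^4}-\frac{2\sigma+4\eta\dot R}{R}-P-P_s\sin\omega t\Big].
\label{km}
\end{eqnarray}
Here $R_0$ is the ambient radius, $P=P_0-P_v$ is the static pressure less the vapour pressure, and $p_g=P+2\sigma/R_0-Q^2/(8\pi\epsilon R_0^4)$. The liquid has density $\rho$, sound speed $c$, surface tension $\sigma>0$, viscosity $\eta>0$ and permittivity $\epsilon$. The bubble starts from rest at $R_0$ when $t=0$.

The gas pressure $p_g$ vanishes at the charge
\begin{equation}
Q_*=\big[8\pi\epsilon R_0^4(P+2\sigma/R_0)\big]^{1/2}.
\end{equation}
With the constants of Ref.~\cite{hab2}, this is $0.228$, $1.23$ and $4.63$ pC for $R_0=2$, $5$ and $10\,\mu$m. These values agree within $2\%$ with the maximal charges $0.23$, $1.24$ and $4.7$ pC found numerically there.

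We measure lengths in units of $R_0$ and velocities in units of $U=(P/\rho)^{1/2}$, and put
\begin{eqnarray*}
&&\Omega=\frac{\omega R_0}{U},\quad \delta=\frac Uc,\quad S=\frac{2\sigma}{PR_0},\quad \mu=\frac{4\eta}{\rho UR_0},\quad A=\frac{P_s}{P},\\
&&q=Q^2/Q_*^2,\quad a=(1+S)(1-q),\quad b=(1+S)q.
\end{eqnarray*}
The phase $\tau=\omega t-3\pi/2$ is counted from the instant of greatest tension, so that the external pressure is $p(\tau)=1-A\cos\tau$. From now on $t$ is dimensionless and $\dot\tau=\Omega$. With $r=R/R_0$ and $v=\dot r$, Eq.~(\ref{km}) reads
\begin{equation}
D\dot v=Z\equiv N-\tfrac12(3-\delta v)v^2,\qquad D=(1-\delta v)r+\delta\mu,
\label{ode}
\end{equation}
where
\[
N=N_0-p(1+\delta v)-\delta\Omega rp',\qquad
N_0=\frac{a(1-4\delta v)}{r^5}+\frac{b(1-3\delta v)}{r^4}-\frac{S+\mu v}{r}.
\]

We also use the radius $y=\Omega r$ on the scale of the expansion. During inward motion we put $u=-v$, $M=\delta u$, $s=\ln y$ and
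\begin{equation}
L=\ln\Big[\tfrac12y^3u^2(1+M/3)^4\Big],\qquad G=\frac{a}{r^5u^2}.
\label{L}
\end{equation}
The quantity $e^L$ is Gilmore's invariant for a freely collapsing void~\cite{gilmore}, and $G$ compares gas pressure with inertia. Differentiating $L$ gives
\begin{equation}
d\ln u=\beta\,(dL-3\,ds),\qquad \beta=\frac{3+M}{6(1+M)}\in[\tfrac16,\tfrac12].
\label{beta}
\end{equation}
With $m=\delta\mu/[r(1+M)]$, Eq.~(\ref{ode}) becomes
\begin{equation}
\frac{dL}{ds}=\frac{1}{1+m}\Big[3m+\frac{6N}{u^2(3+M)}\Big]=\Phi+\Psi+\Xi,\qquad \frac{d\tau}{ds}=-\frac yu .
\label{Ls}
\end{equation}
The three terms represent the gas, the driving field and the remaining forces:
\begin{eqnarray}
\Phi&=&\frac{6G(1+4M)}{3+M},\qquad \Psi=-\frac{6[p(1-M)+\delta yp']}{u^2(3+M)},\nonumber\\
\Xi&=&\frac{1}{1+m}\Big[m(3-\Phi-\Psi)+\frac{6\{b(1+3M)r^{-4}+(\mu u-S)/r\}}{u^2(3+M)}\Big].
\label{terms}
\end{eqnarray}

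\section{Blake threshold and the energy of the cavity}
The static pressure at the wall is $f(r)=ar^{-5}+br^{-4}-S/r$. Since $r^2f'=S-5ar^{-4}-4br^{-3}$ is increasing and is negative at $r=1$, the function $f$ has a single nondegenerate minimum $-B(q)<0$, at the Blake radius $r_B>1$~\cite{hab1}. For a frozen pressure $p>-B$ there is an equilibrium $r_e<r_B$ with $f(r_e)=p$. It is linearly stable, because there $Z_r=f'<0$ and $Z_v=\delta rf'-\mu/r<0$.

Throughout we fix $S$, $\mu$, a number $0<q_0<1$, and an amplitude with
\begin{equation}
1+B(0)<A\le5/3.
\label{range}
\end{equation}
The upper limit exceeds every amplitude used in Ref.~\cite{hab2}. We take $0\le q\le q_0$ and $0\le\delta\le\delta_0$, where $\delta_0\le1/8$ is a sufficiently small positive number depending on these data. The letters $C$ and $\kappa$ denote positive constants independent of $\Omega$ and $q$, and also of $\delta$ except in Section VII.

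The equilibrium is lost at the phase
\begin{equation}
\theta(q)=-\arccos\frac{1+B(q)}{A}\in(-\alpha,0),\qquad \alpha=\arccos\frac1A .
\end{equation}
Charge advances this phase, since
\begin{equation}
\theta'(q)=\frac{f_q(r_B)}{p'(\theta)}=\frac{(1+S)(r_B^{-4}-r_B^{-5})}{A\sin\theta}<0.
\label{thetaq}
\end{equation}

We shall compare the subsequent motion with that of an empty cavity,
\begin{equation}
(1-\delta y')yy''+\tfrac12(3-\delta y')y'^2=-p(1+\delta y')-\delta yp',
\label{cav}
\end{equation}
which leaves $y=0$ at $\tau=\theta$ with finite positive speed. With $y$ as independent variable and $v=y'$, this equation has the form $y\,dv/dy=g_0(v,\tau,y)$, $y\,d\tau/dy=y/v$, where $g_0=-p/v-3v/2$ for $\delta=0$. The initial speed is the root of $g_0(v,\theta,0)$ near $(2B/3)^{1/2}$. By the Briot--Bouquet theorem~\cite{iksy}, such a system has a unique analytic solution through the initial point, analytic also in the parameters, if its Jacobian there has no positive integer eigenvalue. Here the eigenvalues are $0$ and $-3+O(\delta)$, so the cavity is well defined.

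First let $\delta=0$. Equation~(\ref{cav}) can then be written in either of the forms
\begin{equation}
(y^{5/2})''=-\tfrac52p\,y^{1/2},\qquad (y^2)''=-2p-y'^2,
\label{forms}
\end{equation}
the second of which also underlies Refs.~\cite{hilgenfeldt,louisnard}. If the cavity survived up to $\tau=\pi$, the second form would give
\[
\tfrac12y^2(\pi)\le\int_{-\alpha}^{\pi}(\pi-\tau)(A\cos\tau-1)\,d\tau=A+1+(\pi+\alpha)\tan\alpha-\tfrac12(\pi+\alpha)^2 .
\]
The right side has $A$-derivative $1+\cos\alpha+(\pi+\alpha)\sin\alpha>0$ and equals $-0.186\ldots$ at $A=5/3$. Hence the cavity closes at a phase $\Theta<\pi$. By the first form, $y^{5/2}$ is convex and increasing up to $\tau=\alpha$ and strictly concave afterwards. Thus $\Theta>\alpha$, and $y^{5/2}$ reaches zero with nonzero slope. In other words $L$ has a finite limit.

This persists for small $\delta$. If $L$ is bounded and $y$ is small, Eq.~(\ref{L}) gives
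\begin{equation}
u\ge1,\qquad u^{-2}\le Cy .
\label{ulow}
\end{equation}
The cavity obeys Eq.~(\ref{Ls}) with $\Phi=\Xi=0$. Its right sides and their derivatives in $L$ and $\tau$ are then $O(y)$, which is integrable in $s$. Fix a small $y_2>0$. For $\delta\le\delta_0$ the cavity returns to $y_2$ close to the incompressible one. From there on $L$ and $\tau$ converge uniformly as $y\to0$, together with their $\theta$-derivatives. We write
\begin{equation}
E=\lim_{y\to0}e^L>0,\qquad \Theta=\lim_{y\to0}\tau\in(\alpha,\pi),
\end{equation}
and call $E$ the energy of the cavity. Both $E$ and $\partial_\theta E$ are continuous in $(\theta,\delta)$.

An earlier start gives a larger energy:
\begin{equation}
\partial_\theta E<0 .
\label{Emon}
\end{equation}
By continuity it suffices to prove this for $\delta=0$. Put $\zeta=-\partial_\theta(y^2)$. Near $\tau=\theta$ we have $\zeta\simeq2y'(\theta)^2(\tau-\theta)$, so $\zeta$ and $\zeta'$ start positive. Differentiating the second of Eqs.~(\ref{forms}) gives
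\begin{equation}
(y\zeta')'=y'^2\zeta/y,
\label{zeta}
\end{equation}
so both stay positive until $\Theta$. Next, $\frac12y^3y'^2+\frac13py^3$ has derivative $\frac13p'y^3$. Therefore
\begin{equation}
E=\frac A3\int_\theta^\Theta y^3\sin\tau\,d\tau,\qquad
-\partial_\theta E=\frac A2\int_\theta^\Theta y\zeta\sin\tau\,d\tau .
\label{Eint}
\end{equation}
The differentiation is allowed because $y^3$ vanishes at both ends and $\partial_\theta(y^3)=O(y^2u)$ is bounded near $\Theta$. On $(\theta,-\theta)$ the weight $y\zeta$ is increasing and $\sin\tau$ is odd, so this interval contributes a positive amount. On $(-\theta,\Theta)\subset(0,\pi)$ the integrand is positive. This proves Eq.~(\ref{Emon}).

We write $E(q)$ for the energy at $\theta=\theta(q)$. By Eqs.~(\ref{thetaq}) and (\ref{Emon}), $d\ln E/dq$ has a positive lower bound.

The amplitude can be treated in the same way when $\delta=0$. The function $y/\sqrt A$ is a cavity in the pressure $1/A-\cos\tau$. The derivative of its square with respect to $-1/A$ starts as $\frac23(\tau-\theta)^2$ and obeys Eq.~(\ref{zeta}) with a positive source added. Since $\theta$ also decreases with $A$, the ratio $E/A^{5/2}$ increases with $A$.

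\section{Minimum charge and critical frequency}
The maximal speed $v_{max}$ can be understood in two ways, and we treat both.
\begin{itemize}
\item For the \emph{first collapse}, $v_{max}$ is the largest $|v|$ up to the radius minimum that follows the first explosive growth. It is considered for $\Omega$ below a small constant $\Omega_0$. Limits are uniform in $0\le q\le q_0$ and $0\le\delta\le\delta_0$.
\item For \emph{steady oscillations}, $v_{max}=\limsup_{t\to\infty}|v|$. It is considered for all $\Omega>0$. Here $\delta\in(0,\delta_0]$ is fixed, and limits are uniform in $q$.
\end{itemize}
The symbol $\partial$ without a subscript stands for either $\partial/\partial q$ or $\Omega\,\partial/\partial\Omega$.

\medskip\noindent{\bf Collapse law.} {\it In both cases $v_{max}$ is analytic in $(q,\Omega)$ for small $\Omega$, and
\begin{equation}
\ln v_{max}=\ln V(\Lambda)+{\cal R},\qquad \Lambda=\frac{E(q)}{\Omega^3a^{3/5}},
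\label{law}
\end{equation}
where ${\cal R}\to0$ and $\partial{\cal R}\to0$ as $\Omega\to0$. The function $V$ depends only on $\Lambda$ and $\delta$. Its slope $\gamma=d\ln V/d\ln\Lambda$ lies in $[1/6,5/4]$, and with $M=\delta V$,
\begin{equation}
\Lambda=\frac J2\,V^{4/5}\Big(1+\frac M3\Big)^4\Big(\frac{2+8M}{3+M}\Big)^{3/5},\qquad \frac{125}{64}\le J\le\frac52 .
\label{V}
\end{equation}
For steady oscillations, $v_{max}$ is moreover bounded on $\Omega\ge\Omega_1$, $0\le q\le q_0$, for every $\Omega_1>0$.}
\medskip

The proof occupies Sections V--VII. Its main consequence is the following.

\medskip\noindent{\bf Threshold law.} {\it In both cases, for all sufficiently large $c_1/U$ there is an increasing analytic function $\omega_c(q)$ on $[0,q_0]$ such that $Uv_{max}\ge c_1$ if and only if $\omega\le\omega_c(q)$. Put $\omega_H=\omega_c(0)$. The minimum charge is zero for $\omega\le\omega_H$, and just above $\omega_H$ it is
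\begin{equation}
Q_{min}=Q_*\Big(\frac{\omega-\omega_H}{k_H\,\omega_H}\Big)^{1/2}\big[1+O(\omega-\omega_H)\big],\qquad k_H>\frac15 .
\label{sqrt}
\end{equation}
On the whole interval $\omega_H<\omega\le\omega_c(q_0)$,
\begin{equation}
Q_{min}<Q_*\big[1-(\omega_H/\omega)^5\big]^{1/2}.
\label{bound}
\end{equation}
As $c_1/U\to\infty$,
\begin{eqnarray}
k_H&=&\frac15+\frac{E'(0)}{3E(0)}+o(1),\qquad
\frac{\omega_c(q)}{\omega_H}=\Big(\frac{E(q)}{E(0)}\Big)^{1/3}(1-q)^{-1/5}+o(1),\label{curve}\\
\omega_H&=&\frac{U}{R_0}(1+S)^{-1/5}\Big(\frac{E(0)}{\Lambda_1}\Big)^{1/3}[1+o(1)],\label{omH}
\end{eqnarray}
where $\Lambda_1$ is the value of Eq.~(\ref{V}) at $V=c_1/U$.}
\medskip

To derive this, we differentiate Eq.~(\ref{law}):
\[
\frac{\partial\ln v_{max}}{\partial\ln\Omega}=-3\gamma+o(1),\qquad
\frac{\partial\ln v_{max}}{\partial q}=\gamma\Big[\frac{3}{5(1-q)}+\frac{d\ln E}{dq}\Big]+o(1).
\]
Since $\gamma\ge1/6$, the speed $v_{max}$ decreases strictly from $+\infty$ on some interval $0<\Omega\le\Omega_0$. Let $c_1/U$ exceed its values at $\Omega_0$ and, for steady oscillations, its bound on $\Omega\ge\Omega_0$. Then $Uv_{max}=c_1$ has exactly one solution $\omega_c(q)$. It is analytic by the implicit function theorem, and the corresponding $\Omega$ tends to zero as $c_1/U\to\infty$. In its slope the factor $\gamma$ cancels:
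\begin{equation}
\frac{d\ln\omega_c}{dq}=\frac{1}{5(1-q)}+\frac13\frac{d\ln E}{dq}+o(1)>\frac{1}{5(1-q)} .
\label{slope}
\end{equation}
The inequality holds for large $c_1/U$ by Section III. Calling the slope at $q=0$ $k_H$, and inverting, gives Eq.~(\ref{sqrt}). Integrating Eq.~(\ref{slope}) gives Eqs.~(\ref{bound}) and (\ref{curve}). Finally, Eq.~(\ref{law}) at $q=0$ gives Eq.~(\ref{omH}).

The two terms of Eq.~(\ref{slope}) are two distinct effects of charge. A charged bubble of given $R_0$ holds less gas to cushion the collapse, and it begins to grow earlier in the cycle. In Ref.~\cite{hab2} the exponent $1/4$ came from taking a term in $Q^3$ to dominate $d\omega/dQ$. At small $Q$ this requires the term linear in $Q$ to vanish, which $k_H>1/5$ excludes.

The exponent $1/2$ also extends beyond the asymptotic regime. The peak speed remains analytic in all the parameters as long as the peak, and the periodic orbit in the steady case, can be continued without degenerating. On the connected family of uncharged solutions so obtained, its derivatives in $q$ and $\Omega$ are analytic and not identically zero. Outside a set of measure zero, the curves of constant peak speed therefore leave $Q=0$ as $|\omega-\omega_H|^{1/2}$.

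Two comparisons with the fits of Ref.~\cite{hab2} are suggestive, though they are not part of the proof. Against $\omega-\omega_H$, the bound (\ref{bound}) has logarithmic slope $\frac52(n-1)/(n^6-n)$, where $n=\omega/\omega_H$. This has fallen from $1/2$ to $1/4$ already at $n\approx1.24$, so a fit over a finite range can return an exponent near $1/4$. Also, the factor $R_0^{-1}(1+S)^{-1/5}$ in Eq.~(\ref{omH}) has a logarithmic slope in $R_0$ between $-1$ and $-0.8$, while the exponent fitted to $d\omega_H/dP_s$ was $-0.9$.

\section{The expanding bubble: passage through the Blake threshold}
Let $\Delta$ be a small closed disc about $(r,v)=(1,0)$, and start from any $z\in\Delta$ at $\tau=-\pi/2$, where $p=1$. We show that the bubble grows and returns to $y=y_2$ with bounded speed. Its values of $(L,\tau)$ there, and their $\partial$-derivatives, differ by $o(1)$ from those of the cavity. Their derivatives with respect to $z$ are $O(e^{-\kappa/\Omega})$. By compactness we may confine $q$ to a short interval.

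\emph{Slow drift.} We use a standard property of slowly varying systems~\cite{khalil}. Near a compact branch of linearly stable equilibria, solutions approach an $O(\Omega)$ neighbourhood of the branch exponentially in $t$, and the variational equation is uniformly exponentially stable. At any fixed phase $\tau_a\in(-\pi/2,\theta)$ we thus have $(r,v)=(r_e,0)+O(\Omega)$. The $\partial$-derivatives are bounded, since they solve the variational equation with bounded sources, and the $z$-derivatives are $O(e^{-\kappa/\Omega})$. For the same reason the bubble started from rest arrives in $\Delta$ at $\tau=-\pi/2$, with $\partial z=O(1)$.

\emph{Loss of equilibrium.} At the fold $(r,v,\tau,\Omega)=(r_B,0,\theta,0)$, the eigenvalues of Eq.~(\ref{ode}) are $0$ and $-\mu/(r_BD)$. There is therefore a local attracting centre manifold $v=X(r,\tau,\Omega,q)$ with an invariant stable foliation, both of any prescribed finite smoothness in the variables and parameters~\cite{fenichel}. Let $x$ be the radius at the base point of the fibre and let $h=v-X$. Then
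\begin{equation}
\Omega\frac{dx}{d\tau}=X(x,\tau,\Omega,q),\qquad \Omega\frac{dh}{d\tau}=-\ell h,
\label{fold}
\end{equation}
with a smooth positive coefficient $\ell$. Substituting $v=X$ in Eq.~(\ref{ode}) at $\Omega=0$ gives $X[DX_x-Z_v+O(X)]=f-p$, and the bracket equals $\mu/r_B$ at the fold. Up to $O(\Omega)$, the function $X$ is thus a positive multiple of $f-p$.

We take the neighbourhood so small that $X_\tau\ge\kappa$ and $|X_x|<\frac12\inf\ell$, and fix $\tau_a<\theta$ and $r_1>r_B$ within it. The sign of $X$ shows that $x(\tau)\to r_e$ for $\tau<\theta$, and that the phase $\tau_1$ at which $x=r_1$ tends to $\theta$. This is the familiar jump at a fold~\cite{krupa}. We also need the derivatives of $\tau_1$. Put
\[
W(\tau)=\exp\Big(\frac1\Omega\int_\tau^{\tau_1}X_x\,d\tau'\Big).
\]
For any fixed $d>0$, $W$ is exponentially small on $\tau\le\theta-d$, because the integral tends to a negative limit. Solving the linear equations satisfied by $\partial x$ and by $X$ along the orbit gives
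\begin{equation}
\Omega\,\partial x(\tau_1)=\int_{\tau_a}^{\tau_1}WY\,d\tau+o(1),\qquad
X|_{\tau_1}=\int_{\tau_a}^{\tau_1}WX_\tau\,d\tau+o(1),
\label{weights}
\end{equation}
where $Y=X_q$ or $Y=\Omega X_\Omega-X$, according to the meaning of $\partial$.

Since $X|_{\tau_1}$ has a positive limit, the second relation bounds the total mass of $W\,d\tau$ above and below. This mass concentrates at the fold. Indeed, the part $\tau\le\theta-d$ is negligible. The part $x\ge r_B+d$ is crossed in a phase interval $O(\Omega)$, on which $W=O(1)$. On the rest, $x$ lies between $r_e|_{\theta-d}-o(1)$ and $r_B+d$, and $d$ is arbitrary. Hence
\begin{equation}
\partial\tau_1=-\frac{\Omega\,\partial x(\tau_1)}{X|_{\tau_1}}\longrightarrow-\frac{Y}{X_\tau}\Big|_{\rm fold}=\partial\theta .
\label{dtau}
\end{equation}
For the charge derivative the last equality is Eq.~(\ref{thetaq}). For the frequency derivative both sides vanish.

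The $z$-derivative of $x$ is multiplied by $W(\tau_a)$ and stays exponentially small. By Eq.~(\ref{fold}) and the bound on $X_x$, the coordinate $h$ and its first derivatives are exponentially small at $\tau_1$. The same conclusions therefore hold at the crossing $r=r_1$, where $v$ has a positive limit and $\partial v=O(1)$.

\emph{Explosive growth.} For $y\ge y_0=\Omega r_1$ we have
\[
y\frac{dv}{dy}=g\equiv\frac{rZ}{vD},\qquad \frac{d\tau}{dy}=\frac1v .
\]
The function $g$ is smooth in $(v,\tau,y,1/r,q)$ and equals $g_0$ at $1/r=0$. For $\delta=0$ it is $(f-p)/v-3v/2-\mu/r$. For $r\ge r_1$ and $\tau$ near $\theta$, the difference $f-p$ lies between positive constants. Hence, for $\delta\le\delta_0$ and up to a small fixed $y_1$, the speeds of bubble and cavity stay in a compact interval of positive numbers on which $g_v\le-1$.

Let $d_1$ and $d_2$ be the differences between bubble and cavity in $v$ and in $\tau$, at equal $y$. They satisfy a system of the form
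\begin{equation}
y\frac{dd_1}{dy}=-\ell_1d_1+O(|d_2|+j),\qquad \frac{dd_2}{dy}=O(|d_1|+j),\qquad \ell_1\ge1,
\label{lin}
\end{equation}
with $d_1(y_0)=O(1)$, $d_2(y_0)=o(1)$ and $0\le j\le C(\Omega/y)^{1/2}+o(1)$. The first equation gives
\[
|d_1(y)|\le C\frac{y_0}{y}+\frac Cy\int_{y_0}^y(|d_2|+j)\,dy' .
\]
Gronwall's inequality in the second then yields $d_2=o(1)$ and $|d_1|\le C(\Omega/y)^{1/2}+o(1)$.

The derivatives $\partial d_1$ and $\partial d_2$ again satisfy a system (\ref{lin}), now with $j=\Omega/y+|d_1|+|d_2|$, because the derivatives of the cavity solution are bounded. Their initial values are $O(1)$ and $o(1)$ by Eq.~(\ref{dtau}). Hence they too tend to zero at $y_1$. The same estimate with $j=0$ keeps the $z$-derivatives exponentially small.

From $y_1$ through the maximal radius and back to $y_2$, Eq.~(\ref{ode}) written for $y(\tau)$ is a regular $O(\Omega)$ perturbation of Eq.~(\ref{cav}) on a bounded phase interval. This proves the assertions made at the start of the section.

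\section{The collapsing bubble: maximal velocity}
Fix $G_1\ge2$ and follow Eq.~(\ref{Ls}) inward from $y_2$ until $G=G_1$. As long as $L$ is bounded, Eq.~(\ref{ulow}) gives $\Psi=O(y)$ and $G\le C\min(1,\Omega r^{-4})$. Also $\Phi\le24G$ and $m\le\mu/(ru)$. By Eq.~(\ref{terms}),
\begin{equation}
|\Xi|\le C\Big(rG+\frac1{ru}\Big)\le C\min\Big(r,\frac{\Omega}{r^3}\Big)+C\min\Big(r^{3/2},\frac{\Omega^{1/2}}{r^{1/2}}\Big).
\label{Xi}
\end{equation}
The supremum of the right side and its integral over $s$ are both $O(\Omega^{1/4})$, uniformly in $\delta$. In view of Eq.~(\ref{beta}), the partial derivatives of $\Phi$, $\Psi$ and $\Xi$ with respect to $s$, $L$, $\tau$, $q$ and $\ln\Omega$ obey the same bounds, up to constants.

On $r\ge1$, the sum $\Phi+\Xi$ and its derivatives have integral $o(1)$. The bubble therefore continues to follow the cavity, with increasing speed, and at $r=1$
\begin{equation}
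L=\ln E+o(1),\qquad \partial L=\partial\ln E+o(1),\qquad \tau=\Theta+o(1).
\label{atone}
\end{equation}
On $r\le1$ it is $\Psi+\Xi$ that is negligible, and
\begin{equation}
-\frac{d\ln G}{ds}=5-2\beta\Big(3-\frac{dL}{ds}\Big)\ge2-o(1).
\label{Ggrow}
\end{equation}
Thus $G$ increases to $G_1$, and $\int G\,ds\le G_1$. The total change of $L$ on $r\le1$ is at most $24G_1+o(1)$, which by continuity justifies the assumption that $L$ is bounded.

We compare this stage with the \emph{gas problem}
\begin{equation}
\frac{dL}{ds}=\Phi,\qquad L\to\ln E\quad\mbox{as }s\to+\infty .
\label{gas}
\end{equation}
It has a unique solution, because $G$ decays exponentially as $s\to\infty$. In terms of $\hat r=r/a^{1/5}$ we have $G=\hat r^{-5}u^{-2}$ and $\frac12\hat r^3u^2(1+M/3)^4\to\Lambda$. Its greatest speed therefore depends only on $\Lambda$ and $\delta$, and this defines $V(\Lambda)$. A direct calculation gives
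\begin{equation}
k\equiv-\frac{\partial\ln\Phi}{\partial L}=\frac{6+15M+8M^2}{6(1+M)(1+4M)}\in[\tfrac13,1],\qquad
-\frac{d\ln\Phi}{ds}=5-k(3-\Phi)\ge2 .
\end{equation}
By Eq.~(\ref{beta}) the speed peaks when $\Phi=3$. This happens exactly once, with $d\Phi/ds=-15$, at $G=(3+M)/(2+8M)\le3/2$. Let $e^L=E/J$ at the peak. Then
\begin{equation}
\ln J=\int_{\rm peak}^\infty\Phi\,ds=\int_0^3\frac{d\Phi}{5-k(3-\Phi)}\in\Big[3\ln\frac54,\ \ln\frac52\Big].
\end{equation}
Eliminating $\hat r$ by means of the peak value of $G$ gives Eq.~(\ref{V}). The derivative of a maximum may be taken at fixed $s$, so the variational equation of (\ref{gas}) gives
\[
\gamma=\beta\exp\int_{\rm peak}^\infty k\Phi\,ds\in[\tfrac16,\tfrac12J]\subset[\tfrac16,\tfrac54].
\]

At $r=1$ we have $G=O(\Omega)$, so the gas problem also satisfies the first two relations (\ref{atone}). On $r\le1$, $G\le G_1$, the first and second derivatives of $\Phi$ have bounded integrals, while $\Psi+\Xi$ and its derivatives are $o(1)$ both uniformly and in integral. We apply Gronwall's inequality to Eq.~(\ref{Ls}) and then to its variational equation. It shows that $L$ and $\partial L$ differ from those of the gas problem by $o(1)$, and that the $z$-derivatives remain exponentially small.

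Consequently $dL/ds$ crosses the value $3$ just once, with slope $-15+o(1)$, within $o(1)$ in $s$ of the peak of the gas problem. The peak is nondegenerate, so its height is analytic in the parameters. Its logarithmic derivative is $\beta\,\partial L$ at the peak, and this quantity has a bounded $s$-derivative. Equation~(\ref{law}) follows for this peak, with ${\cal R}\to0$ and $\partial{\cal R}\to0$.

It remains to see that the wall then stops. At $G=G_1$ both $r$ and $1/(ru)$ are $o(1)$. Call the speed there $u_1$. For $G\ge2$ and small $r$, Eq.~(\ref{ode}) gives
\begin{equation}
Z\ge\frac{a(1+M)}{5r^5},\qquad \frac{du}{ds}=\frac{rZ}{uD}\ge\frac{a}{5(r^5u+\mu r^4)} .
\label{stop}
\end{equation}
Hence $u$ decreases with $r$, $G$ keeps increasing, and $du/ds\ge G_1u_1/10$. The wall stops within a distance $10/G_1$ in $s$. This completes the proof of the collapse law for the first collapse.

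The last estimate applies to the gas problem as well. Since $G_1$ is arbitrary, the ratio of the minimal radius $r_{min}$ to that of the gas problem tends to one.

\section{Steady oscillations}
Now fix $\delta\in(0,\delta_0]$. We show that for small $\Omega$ the bubble converges to an attracting orbit with the period of the drive, which obeys the collapse law. We then bound the speed at all other frequencies.

Equation~(\ref{ode}) is equivalent to
\begin{equation}
\dot\xi=N_0-p-\tfrac12v^2,\qquad \xi=(r+\delta\mu)v-\tfrac12\delta rv^2+\delta rp .
\label{xi}
\end{equation}
We shall also use $\psi=\xi-\delta rf$, which is minus the velocity potential at the wall in the derivation of Ref.~\cite{km}. With $F=\frac12v^2+f-p-\mu v/r$, it satisfies
\begin{equation}
\psi=r(v-\delta F),\qquad \dot\psi=F-v^2 .
\label{psi}
\end{equation}

\emph{Outward speed.} Consider
\[
\Sigma=\xi-\frac{3r}{8\delta}-\frac\mu2=\frac r\delta\Big[\delta v-\frac{\delta^2v^2}{2}-\frac38+\delta^2p\Big]+\mu\Big(\delta v-\frac12\Big).
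\]
Since $\delta\le1/8$ and $-2/3\le p\le8/3$, we have $\Sigma<0$ for $\delta v\le1/3$ and $\Sigma>0$ for $\delta v=2/3$. For $\delta v\ge1/3$ we have $N_0<0$, and so $\dot\Sigma<-p-v^2/2<0$. Our solutions start with $\delta v\le1/3$. Hence $\Sigma<0$ and $\delta v<2/3$ at all times, whatever the frequency.

\emph{The rebound.} Let $\Omega$ be small. Boundedness of $L$ now also gives $u^2\le C/(\Omega r)$ while $G\le2$. Together with Eq.~(\ref{stop}) this shows that
\begin{equation}
r\ge\kappa\,\Omega^{1/4},\qquad |v|\le C\Omega^{-5/8}.
\label{sizes}
\end{equation}
Fix $r_*<1$ so small that $Z\ge1$ for $r\le r_*$ and $0\le v\le1$. The bounce in $r\le r_*$ takes a bounded time. Indeed, on the way in either $u\ge1$ or, by Eq.~(\ref{stop}), $\dot v\ge\kappa$. On the way out $\dot v\ge\kappa$ until $v=1$, and $v\ge1$ afterwards. Thus $\int(1+|v|)\,dt\le C$ over the bounce.

Take $(r,\xi)$ as the state. We have $D\ge\delta\mu$, $D\ge(1-\delta v)r$ and $\partial N_0/\partial v<0$. The Jacobian therefore satisfies
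\[
\Big|\frac{\partial\dot r}{\partial r}\Big|\le C\frac{1+|v|}{r},\quad
\frac{\partial\dot r}{\partial\xi}=\frac1D\le C,\quad
\Big|\frac{\partial\dot\xi}{\partial r}\Big|\le C(1+|v|)\Big(\frac1{r^6}+\frac{|v|}r\Big),\quad
\frac{\partial\dot\xi}{\partial\xi}\le C|v| .
\]
By Eq.~(\ref{sizes}), variations measured in the norm $|dr|+\Omega^{3/4}|d\xi|$ grow at a rate at most $C\Omega^{-3/4}(1+|v|)$. The bounce amplifies them by at most $\exp(C\Omega^{-3/4})$. The sources in the equations for the $\partial$-derivatives, and the change from fixed $y$ to fixed $\tau$, add only powers of $1/\Omega$.

\emph{Return to equilibrium.} The bubble leaves $r=r_*$ in a compact set of states independent of $\Omega$, at the phase $\Theta+o(1)$, where $p>0$. For frozen $p>0$, put
\[
H=\tfrac12r\psi^2+\int_1^r[p-f(r')]\,r'^2\,dr' .
\]
Equations~(\ref{psi}) give
\begin{equation}
\dot H=-\mu rv^2-\delta r^2F^2(1-\tfrac12\delta v).
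\end{equation}
In the invariant region $\Sigma\le0$, $\delta v\le2/3$, the sublevel sets of $H$ are compact and $\dot H<0$ except at the unique equilibrium. Every frozen orbit thus tends to $(r_e,0)$. By compactness and continuous dependence, the actual orbit enters a small neighbourhood of the stable branch in a bounded time. It then drifts along the branch until $\tau=3\pi/2$, and arrives within $O(\Omega)$ of $(1,0)$.

The period map therefore sends $\Delta$ into itself. By Sections V and VI its derivative is $O(\exp[-\kappa/\Omega+C\Omega^{-3/4}])$, so it is a contraction. Its fixed point $z_*$ is analytic in the parameters and attracts the bubble started from rest. In particular this motion undergoes no period doubling at low frequency, in agreement with the observations of Ref.~\cite{hab2}.

Moreover $|\partial z_*|\le\exp(C\Omega^{-3/4})$, whereas the $z$-derivative of the logarithm of the peak speed is $O(e^{-\kappa/\Omega})$. The dependence through $z_*$ is thus negligible. The speed is bounded outside the main collapse, so Eq.~(\ref{law}) holds for the periodic orbit.

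\emph{Higher frequencies.} Let $\Omega\ge\Omega_1$. The motion may now be chaotic, and constants may depend on $\Omega_1$. By Eq.~(\ref{psi}), $\chi=\psi+\mu\ln r$ satisfies $\dot\chi=f-p-v^2/2$.

Consider an excursion above $r_B$, and count $t$ from its start. Initially $0\le\delta v<2/3$, so $\chi\le C$. During the excursion $f<0$ and $\int_0^tp\,dt\ge t-2A/\Omega_1$, so $\chi\le t_0-t$ for a constant $t_0$. Whenever $v\ge0$ we also have $\chi\ge\frac23r(v-\delta)$. Hence $v\le\delta$ after time $t_0$, and $r\le r_B+t_0/\delta+\delta t$. Outward motion then requires
\[
\tfrac32(t-t_0)\le\delta r\le\delta r_B+t_0+\delta^2t,
\]
which bounds $t$. Thus $r\le C$ at all times.

Next consider an interval on which $u\ge1$, beginning at $u=1$. On it $N_0\ge f\ge-B$ and $-\xi\ge\delta\mu u-C$. Equation~(\ref{xi}) gives
\[
\frac{d(-\xi)}{d(-r)}\le C+\frac u2\le C(1+|\xi|).
\]
The radius decreases by at most a constant, so $\xi$ and $u$ are bounded. Finally $\dot\chi\ge-C$, while $r\to0$ would force $\chi\to-\infty$. The solution therefore exists for all time with $|v|\le C$. This completes the proof of the collapse law.

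\section{Temperature at collapse: dependence on frequency and charge}
The adiabatic law used in Eq.~(\ref{km}) gives $T=T(0)/r^2$. This is also the form from which the exponent $-4/5$ was inferred in Ref.~\cite{hab2}. By Section VI, $T_{max}$ is asymptotic to its value in the gas problem. We evaluate it in the two limits of
\begin{equation}
\lambda=\delta^{4/5}\Lambda ,
\end{equation}
which plays the role of the parameter of Tinguely et al.~\cite{tinguely}.

On any fixed range $G_0\le G\le G_1$, Eq.~(\ref{L}) shows that $M^{4/5}(1+M/3)^4$ lies within constant factors of $\lambda$. The stage $G<G_0$ changes $L$ by at most $12G_0$, and the stage $G>G_1$ changes $s$ by at most $10/G_1$. Since $G_0$ and $G_1$ are arbitrary, we may pass to the limit $M\to0$ in the gas problem when $\lambda\to0$, and to $M\to\infty$ when $\lambda\to\infty$.

For $\lambda\to0$ we have $\Phi=2G$, and Eq.~(\ref{gas}) integrates to $r^3u^2=2E/\Omega^3-a/r^2$. This is the classical incompressible collapse~\cite{nn}, now with its energy fixed by the driving. It gives, for the first collapse,
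\begin{equation}
v_{max}\simeq\Big(\frac23\Big)^{1/2}\Big(\frac{6\Lambda}5\Big)^{5/4}\propto\omega^{-15/4},\qquad
\frac{T_{max}}{T(0)}\simeq\frac{2E}{a\Omega^3}\propto\omega^{-3}.
\end{equation}

For $\lambda\to\infty$ we have $\Phi=24G$ and $e^L=\delta^4(yu^2)^3/162$. The integral is
\begin{equation}
ru^2=K-\frac{2a}{r^4},\qquad K=\frac{(162E)^{1/3}}{\delta^{4/3}\Omega}.
\end{equation}
The speed peaks at $r^4=10a/K$ and vanishes at $r^4=2a/K$. Hence
\begin{equation}
v_{max}\simeq\Big(\frac{4K}5\Big)^{1/2}\Big(\frac K{10a}\Big)^{1/8}\propto\omega^{-5/8},\qquad
\frac{T_{max}}{T(0)}\simeq\Big(\frac K{2a}\Big)^{1/2}\propto\frac{E(q)^{1/6}}{(1-q)^{1/2}}\,\omega^{-1/2}.
\label{T}
\end{equation}
In a given compressible liquid $\lambda\to\infty$ as $\omega\to0$. Equation~(\ref{T}) is thus the low-frequency law of the model, for the first collapse and for steady oscillations alike. The value $-4/5$ lies between the limiting exponents $-3$ and $-1/2$, and can only be an effective exponent over a limited range.

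\section{Conclusions}
We have derived the minimum charge of an acoustically driven bubble from the full Keller--Miksis equation. For large $c_1$ there is a single critical frequency $\omega_H$, and at every higher frequency the steady oscillations of an uncharged bubble stay below $c_1$. The minimum charge rises from $\omega_H$ with exponent $1/2$ rather than $1/4$, follows the curve (\ref{curve}), and obeys the explicit bound (\ref{bound}). At low frequency the steady motion has the period of the drive, with $v_{max}\propto\omega^{-5/8}$ and $T_{max}\propto\omega^{-1/2}$.

The proofs cover the amplitudes (\ref{range}), small $U/c$ and large $c_1/U$. For water and $c_1=1500$ m/s these ratios are about $0.007$ and $150$. We have not computed how small or large they must be, so we do not certify the error at the particular parameters simulated in Ref.~\cite{hab2}. The results concern Eq.~(\ref{km}), which omits heat transfer, the van der Waals core and shape instabilities, and which is not an accurate description of a real liquid at supersonic wall speeds. The limit taken for steady oscillations is supersonic. The results for the first collapse place no restriction on $c_1/c$ and include subsonic collapse.

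\end{document}
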